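# A direct proof that the K-motive of the point represents algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garkusha and Panin constructed a triangulated category of K-motives over a perfect field and proved that the motive of the point represents Quillen's K-theory. We give a short proof of their theorem, including the facts that the category is triangulated and contains the motives of smooth schemes. The proof uses neither strict homotopy invariance nor motivic model structures, and it works over every field.

## 1. Introduction

Let $k$ be a field and $\mathrm{Sm}$ the category of smooth separated $k$-schemes of finite type. Let $\mathbb K$ be the spectral category of [GP], which we construct in §2. Write $SH^{\rm nis}\mathbb K$ for the Nisnevich-local homotopy category of $\mathbb K$-modules, $L$ for local replacement, and $\pi_i^{\rm nis}$ for Nisnevich homotopy sheaves. Put
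$$h_X=\mathbb K(-,X),\qquad \operatorname{Sing}M=|M(-\times\Delta^\bullet)|,\qquad M_{\mathbb K}(X)=\operatorname{Sing}Lh_X .$$
A presheaf $F$ is *homotopy invariant* if $F(X)\to F(X\times\mathbb A^1)$ is always an isomorphism (for spectra, an equivalence). Let $DK_-^{\rm eff}(k)\subset SH^{\rm nis}\mathbb K$ be the full subcategory of modules whose homotopy sheaves are homotopy invariant and vanish in sufficiently negative degrees. These are the definitions of [GP].

**Theorem.** *Let $k$ be any field.*

*(a) $DK_-^{\rm eff}(k)$ is a triangulated subcategory of $SH^{\rm nis}\mathbb K$.*

*(b) It contains $M_{\mathbb K}(X)$ for every $X\in\mathrm{Sm}$, and $\pi_i^{\rm nis}M_{\mathbb K}(X)=0$ for $i<0$.*

*(c) For $n\in\mathbb Z$ there are isomorphisms, natural in $X\in\mathrm{Sm}$,*
$$K_n(X)\cong\operatorname{Hom}_{DK_-^{\rm eff}(k)}\bigl(M_{\mathbb K}(X)[n],M_{\mathbb K}(pt)\bigr).$$

### Previous results

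For perfect $k$ this is due to Garkusha and Panin [GP, §§3–4 and Theorem 5.11]. Theirs is the only proof I know, and it is the one invoked in recent work [Ga1]. It rests on:

- Knizel's strict homotopy invariance theorem [Kn], an analogue of theorems of Voevodsky [V] and Walker [Wk];
- Morel's criterion for $\mathbb A^1$-locality and his connectivity theorem [Mo];
- the comparison of motivic model structures in [GP0];
- a comparison with categories of big bimodules [GP, §5].

The earlier paper [GP0] proves a formula like (c) over any field, for other spectral categories, in an abstract $\mathbb A^1$-localization. That formula does not concern $DK_-^{\rm eff}(k)$ or the explicit motives above. Strict invariance for other transfers over imperfect fields is treated in [Dr] and, after inverting the characteristic, in [Ga2]. Both require substantial further arguments.

### What is new

The proof in [GP] shows that *every* object of $DK_-^{\rm eff}(k)$ is $\mathbb A^1$-local. Formula (c) needs this for just one object, and for that object it is Quillen's homotopy invariance theorem. Two short lemmas then give (c) (§3).

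Parts (a) and (b) need only facts about sections of sheaves with transfers, with no invariance of higher cohomology. These facts are known, but their usual proofs use compactified relative curves and excision theorems [V, MVW, DK]. We prove them in §4 with one monic polynomial and one application of weak approximation.

Thus none of the four ingredients above is used, and perfectness is unnecessary. We neither use nor reprove the auxiliary localization theorem [GP, Theorem 3.5].

### Standard inputs

A *distinguished square* consists of an open $U\subset X$ and an étale map $X'\to X$ that is an isomorphism over $(X\setminus U)_{\rm red}$. Its fourth corner is $U'=U\times_XX'$. A presheaf of spectra is *excisive* if it sends $\emptyset$ to $0$ and distinguished squares to homotopy cartesian squares.

Besides basic algebraic geometry and the formalism of modules over spectral categories [SS], we use the following.

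**(K)** Quillen's K-theory is homotopy invariant [Q] and excisive [TT] on $\mathrm{Sm}$.

**(N)** Every presheaf of spectra has a Nisnevich-stalkwise equivalence to an excisive presheaf, unique up to canonical equivalence. If $N$ is excisive on the small Nisnevich site of a noetherian scheme $T$ of finite dimension, there is a convergent spectral sequence
$$H^i_{\rm nis}(T,\pi_j^{\rm nis}N)\Longrightarrow\pi_{j-i}N(T),$$
concentrated in $0\le i\le\dim T$. See [MV, §3.1] and [TT, §10 and Appendix E].

**(W)** The direct-sum K-theory of an additive category is a connective symmetric spectrum. It respects equivalences, finite products and filtered colimits [Q]. Strictly associative and unital biadditive pairings, for which the chosen zero objects are absorbing, induce strictly associative and unital pairings of spectra [GH, §6.1].

As usual, we extend presheaves by filtered colimits to *essentially smooth* schemes, meaning cofiltered limits of smooth schemes with affine étale transition maps. These include local and henselian local schemes of smooth varieties, their function fields $E$, and smooth $E$-schemes. The coherent sheaves and finite diagrams used below descend to a finite stage by the standard limit arguments.

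## 2. The spectral category

Let $\mathcal P(U,X)$ be the additive category of coherent sheaves $P$ on $U\times X$ whose support is finite over $U$ and whose direct image $\underline P$ on $U$ is locally free. For $P\in\mathcal P(V,U)$ and $Q\in\mathcal P(U,X)$ put
$$Q\circ P=\mathrm{pr}_{VX*}(\mathrm{pr}_{VU}^*P\otimes \mathrm{pr}_{UX}^*Q).$$
Its support is finite over $V$, and $\underline{Q\circ P}=\mathrm{pr}_{V*}(P\otimes \mathrm{pr}_U^*\underline Q)$.

A *rigidification* of $Q$ is an integer $n\ge0$ together with maps $\underline Q\to\mathcal O_U^n\to\underline Q$ whose composite is the identity. Rigidifications of $Q$ and $P$ exhibit $\underline{Q\circ P}$ as a retract of $\underline P^{\,n}$, hence of $(\mathcal O_V^m)^n=\mathcal O_V^{mn}$, ordered lexicographically. So they rigidify $Q\circ P$. The structure sheaf of a graph is rigidified with $n=1$. The associativity and unit isomorphisms of $\circ$ preserve rigidifications, because lexicographic ordering is associative.

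Between two rigidified sheaves there is at most one isomorphism preserving the rigidifications. Identify objects along these isomorphisms, and let $\mathcal A(U,X)$ be the resulting additive category, with all sheaf maps as morphisms. By uniqueness, $\circ$ is now strictly associative and unital, and the object with $n=0$ is absorbing. By (W),
$$\mathbb K(U,X)=K(\mathcal A(U,X))$$
is a spectral category. Through graphs, every $\mathbb K$-module is a presheaf of spectra on $\mathrm{Sm}$. For affine $U$, every object of $\mathcal P(U,X)$ has a rigidification, so $\mathcal A(U,X)\simeq\mathcal P(U,X)$.

This is the spectral category of [GP, §4]. An object there is a non-unital homomorphism $\varphi:\mathrm{pr}_{U*}\mathcal O_Z\to M_n(\mathcal O_U)$, taken up to enlarging $Z\subset U\times X$. It corresponds to the $\mathcal O_Z$-module $\operatorname{im}\varphi(1)$ with its evident rigidification. Conversely, take for $Z$ a sufficient thickening of the support of $P$. Its components surject onto components of $U$ because $\underline P$ is torsion-free. The composition in [GP], substitution of matrices into matrices, is the one above.

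External product with the graph of a map $W\to W'$ preserves rigidifications and composition. Hence $M^W=M(-\times W)$ is a module, functorial in $M$ and contravariant in $W$, and $(M^W)^{W'}\cong M^{W'\times W}$. In particular $\operatorname{Sing}M$ is a module. It is the homotopy colimit of the modules $M^{\Delta^n}$.

Let $D$ be the homotopy category of modules for objectwise equivalences, and write $[-,-]$ for its morphisms. By Yoneda,
$$[h_X[n],M]=\pi_nM(X).$$
Applying $X\mapsto h_X$ to a distinguished square gives a square of modules. Let $\mathcal N\subset D$ be the localizing subcategory generated by the total cofibres of these squares. Then $SH^{\rm nis}\mathbb K$ is the Bousfield localization $D/\mathcal N$. Thus $M\to LM$ has cone in $\mathcal N$, we have $[\mathcal N,LM]=0$, and morphisms $M\to N$ in $SH^{\rm nis}\mathbb K$ are $[M,LN]$.

## 3. The formula

The first lemma is Voevodsky's henselian splitting argument; compare [MVW, Lecture 6] and [GP0, §5].

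**Lemma 1.** *For every module $M$, the presheaf $LM$ is excisive and $M\to LM$ is a stalkwise equivalence.*

*Proof.* The first assertion follows from Yoneda, since $[\mathcal N,LM]=0$ and $h_\emptyset\simeq0$. Stalks preserve sums and triangles, so for the second it suffices to show that the generators of $\mathcal N$ have zero stalks.

Let $S=\operatorname{Spec}R$ be a henselian local scheme of a smooth variety. The stalk of $h_X$ at $S$ is the direct-sum K-theory of $\mathcal P(S,X)$. A finite $R$-algebra is a product of henselian local rings, so
$$\mathcal P(S,X)\simeq\bigoplus_z\mathcal P_z .$$
Here $z$ runs over the closed points of the closed fibre of $S\times X\to S$, and $\mathcal P_z$ is the category of modules over $\mathcal O_z=\mathcal O_{S\times X,z}$ that are finite free over $R$.

The category $\mathcal P_z$ is unchanged if we replace $\mathcal O_z$ by its henselization $\mathcal O_z^h$, because the two rings have the same $R$-finite quotients. Indeed, such a quotient of $\mathcal O_z$ is already henselian, and $\mathcal O_z$ surjects onto any such quotient of $\mathcal O_z^h$ by Nakayama's lemma.

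For a distinguished square, the cofibre of $h_U(S)\to h_X(S)$ is therefore $\bigoplus K(\mathcal P_z)$, summed over the $z$ lying over $X\setminus U$. The same holds for $U'\subset X'$. The map $X'\to X$ identifies the two sets of points and their henselian local rings. So it induces an equivalence of the two cofibres. ∎

**Lemma 2.** *If $N$ is a homotopy invariant module, then $[\operatorname{Sing}M,N]\to[M,N]$ is bijective for every module $M$.*

*Proof.* Put $M'=M^{\mathbb A^n}$. The projection and the zero section give maps $\alpha:M\to M'$ and $\beta:M'\to M$ with $\beta\alpha=1$. Scalar multiplication gives $H:M'\to(M')^{\mathbb A^1}$ with $i_0^*H=\alpha\beta$ and $i_1^*H=1$.

The functor $(-)^{\mathbb A^1}$ preserves objectwise equivalences, so it acts on $D$. For $u\in[M',N]$, naturality gives
$$u\,i_\epsilon^*H=i_\epsilon^*\,u^{\mathbb A^1}H\qquad(\epsilon=0,1).$$
The two maps $i_\epsilon^*:N^{\mathbb A^1}\to N$ agree in $D$, since both are inverse to $N\to N^{\mathbb A^1}$. Hence $u\alpha\beta=u$, and $\alpha^*:[M',N]\to[M,N]$ is bijective.

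This applies to all shifts of $N$. Since $\Delta^n\cong\mathbb A^n$, each map $M\to M^{\Delta^n}$ induces an equivalence of derived mapping spectra into $N$. Take the homotopy limit over $n$. ∎

**Proof of (c).** We compute in $SH^{\rm nis}\mathbb K$. Part (b), proved below, places both motives in the full subcategory $DK_-^{\rm eff}(k)$.

Forgetting rigidifications gives functors from $\mathcal A(U,pt)$ to vector bundles on $U$, compatible with pullback, and hence a map of presheaves of spectra $h_{pt}\to K$. It is an equivalence on affine schemes, where exact sequences of vector bundles split. By (K) and Lemma 1, both $h_{pt}\to K$ and $h_{pt}\to Lh_{pt}$ are stalkwise equivalences to excisive presheaves. By (N), the module $N=Lh_{pt}$ therefore has underlying presheaf $K$.

In particular $N$ is homotopy invariant, so $M_{\mathbb K}(pt)=\operatorname{Sing}N\simeq N$. Lemma 2 gives
$$\operatorname{Hom}(M_{\mathbb K}(X)[n],M_{\mathbb K}(pt))
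\cong[(\operatorname{Sing}Lh_X)[n],N]
\cong[Lh_X[n],N]
\cong[h_X[n],N]
\cong K_n(X).$$
Every step is natural in $X$. ∎

## 4. Sheaves with transfers

A *presheaf with transfers* will mean an additive contravariant functor from $\pi_0\mathbb K$ to abelian groups. The homotopy presheaves of a module are examples.

Recall that a presheaf of abelian groups is homotopy invariant if and only if $i_0^*=i_1^*:F(X\times\mathbb A^1)\to F(X)$ for all $X$. For sufficiency, pull back along the multiplication of $\mathbb A^1$ and apply the condition to $X\times\mathbb A^1$.

**Proposition 3.** *Let $F$ be a homotopy invariant presheaf with transfers, and let $G$ be its Nisnevich sheafification.*

*(i) $G$ has transfers compatible with $F\to G$.*

*(ii) For connected $X\in\mathrm{Sm}$, the map $G(X)\to G(k(X))=F(k(X))$ is injective.*

*(iii) $G$ is homotopy invariant.*

### Proof of (i)

Present $F$ as the cokernel of a map between sums of presheaves $\pi_0h_X$. Realize this map by a map between sums of modules $h_X$, take its cone, and attach cells to kill the higher homotopy presheaves. Since the $h_X$ are connective, we obtain a module $H$ whose only nonzero homotopy presheaf is $\pi_0H=F$. By Lemma 1 and (N), $\pi_0LH=G$. ∎

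### Two rules for transfers

Let $S$ and $X$ be essentially smooth, with $S$ affine. A *correspondence* from $S$ to $X$ is a diagram $S\leftarrow T\to X$ of $k$-schemes, with $T$ finite over $S$, together with a coherent sheaf $P$ on $T$ that is locally free over $S$. Its direct image on $S\times X$ defines a map $P^*:F(X)\to F(S)$, and likewise for $G$.

This map is additive for direct sums and compatible with base change in $S$ and with maps $X\to X'$. In particular $P^*s=0$ if $s$ vanishes on an open set containing the image of the support of $P$. Homotopy invariance of $F$ gives two further rules for $F$.

**(R1)** If $P$ is a correspondence from $S\times\mathbb A^1$ to $X$, its fibres at $0$ and $1$ satisfy $P_0^*=P_1^*$.

**(R2)** If $0\to P'\to P\to P''\to0$ is an exact sequence of correspondences on the same $T$, then $P^*=P'^*+P''^*$.

The first is immediate. For the second, apply (R1) to the Rees module $P'\oplus\lambda P\oplus\lambda^2P\oplus\cdots\subset P[\lambda]$. It is finite projective over $\mathcal O(S)[\lambda]$, because the sequence splits over $S$. Its fibres at $0$ and $1$ are $P'\oplus P''$ and $P$. (The idea of splitting extensions up to homotopy is Grayson's [Gr].)

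### Proof of (ii)

We use Quillen's trick [Q, §7], with a curve finite over the affine line as in Ojanguren–Panin [OP].

It suffices to prove the following: if $X$ is connected and $s\in F(X)$ vanishes off a proper closed subset $Z$, then $s$ vanishes in $F(\mathcal O_{X,x})$ for every closed point $x$. Indeed, a section of $G$ with zero generic germ lifts to $F$ on the connected members of some Nisnevich cover. Each lift vanishes on a dense open set, since $F$ and $G$ agree on fields, and is then locally zero.

We may assume that $X=\operatorname{Spec}B$ has dimension $d\ge1$.

**Step 1: there is a finite flat map $(t_1,\dots,t_d):X\to\mathbb A^d$, étale at $x$, such that $(t_1,\dots,t_{d-1})$ is finite on $Z$.**

This is Nagata's proof of Noether normalization, with one adjustment. Suppose given $t_1,\dots,t_m\in B$ and a nonzero polynomial $\Phi\in k[T_1,\dots,T_m]$. Let $q$ be the minimal polynomial of $t_m(x)$ over $k$, choose $e>\max(1,\deg\Phi)$, and substitute
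$$t_i'=t_i-q(t_m)^{e^i}\qquad(i<m).$$
This does not change the differentials at $x$. A monomial of $\Phi$ with exponents $(a_i)$ becomes monic in the last variable, of degree $a_m+\deg q\cdot\sum_{i<m}a_ie^i$. These degrees are distinct. So, up to a scalar, $\Phi$ becomes monic in the last variable.

Start with generators $t_1,\dots,t_m$ of $B$, ordered so that $dt_1,\dots,dt_d$ form a basis of $\Omega_{B/k}\otimes k(x)$. While $m>d$, apply the substitution to an algebraic relation $\Phi$ and discard $t_m$, which is integral over the new variables. This yields a finite map $X\to\mathbb A^d$, étale at $x$. It is flat because both schemes are regular of dimension $d$. Finally apply the substitution, keeping $t_d$, to a nonzero $\Phi$ vanishing on the image of $Z$.

**Step 2: an explicit homotopy.** Put
$$R=\mathcal O_{X,x},\qquad A=R\otimes_{k[t_1,\dots,t_{d-1}]}B,\qquad t=1\otimes t_d .$$
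Then $A$ is finite projective over $R[t]$, of some rank $r$. Let $I$ be the kernel of the multiplication $A\to R$, and let $J\subset A$ be generated by the ideal of $Z$ in $B$.

The ideal $I$ is invertible, because it defines a section of the relative curve $\operatorname{Spec}A\to\operatorname{Spec}R$ lying in the smooth locus. The ring $A/J$ is finite over $R$, hence semilocal. So $I/IJ$ is generated by a single element $a\in I$. It follows that $A/IJ$ is finite over $R$, and therefore $IJ$ contains monic polynomials $p\in R[t]$ of arbitrarily large degree.

Consider
$$h=p+(1-\lambda)a+\lambda\in A[\lambda].$$
The determinant of multiplication by $h$ over $R[\lambda][t]$ has the form
$$\nu=p^r+c_1p^{r-1}+\dots+c_r,$$
with $c_j\in R[\lambda][t]$ independent of $p$. Choose $p$ of degree so large that $\nu$ is monic in $t$.

Since $\nu$ kills $A[\lambda]/(h)$, this quotient is finite over $R[\lambda]$. Since $\nu$ is monic, multiplication by $h$ on the flat $R[\lambda]$-module $A[\lambda]$ is injective after every base change of $R[\lambda]$. So the quotient is also flat. Through the factor $B$ of $A$, it is a correspondence from $\mathbb A^1_R$ to $X$. Rules (R1) and (R2) give
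$$(A/(p+1))^*s=(A/(p+a))^*s=(A/I)^*s+(I/(p+a))^*s .$$

Both $A/(p+1)$ and $I/(p+a)$ become zero on tensoring with $A/J$, since $p\in IJ$ and $a$ generates $I/IJ$. Their supports therefore lie over $X\setminus Z$, and they kill $s$. The remaining term $(A/I)^*s$ is the restriction of $s$ to $R$, which is thus zero. ∎

### Proof of (iii)

The argument is in the spirit of Rosenlicht–Serre reciprocity [Se, Chapter III]; see [KSY] for reciprocity in the presence of transfers.

Let $E$ be the function field of a smooth variety. By (ii), it suffices to show that $s(0)=s(1)$ in $G(E)$ for every $s\in G(\mathbb A^1_E)$.

Let $V$ be a smooth curve over $E$, with regular projective completion $\overline V$. For $\sigma\in G(V)$ and a closed point $v\in V$, put $\langle\sigma,v\rangle=E(v)^*\sigma\in G(E)$, and extend linearly to divisors. For a map of curves $\pi$ we have
$$\langle\pi^*\sigma,\delta\rangle=\langle\sigma,\pi_*\delta\rangle,$$
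because $E(v)$ is a direct sum of $[E(v):E(\pi v)]$ copies of $E(\pi v)$. We also have:

$(*)$ *If $\sigma$ lifts to $F$ on each component of $V$, and $g$ is an invertible rational function with value $1$ at every point of $\overline V\setminus V$, then $\langle\sigma,\operatorname{div}g\rangle=0$.*

To prove this we may take $V$ connected and compute in $F$. If $g$ is algebraic over $E$, its divisor is zero. Otherwise $g/(g-1):\overline V\to\mathbb P^1_E$ is finite flat, and the preimage $T$ of $\mathbb A^1_E$ lies in $V$. The fibres of $T$ at $0$ and $1$ are the schemes of zeros and poles of $g$. Apply (R1) to $\mathcal O_T$ and (R2) to composition series of these fibres. This proves $(*)$.

Now let $s\in G(\mathbb A^1_E)$. It lifts to $F$ on the complement $U$ of a finite set $Z$ of closed points. For each $z\in Z$ it also lifts on a connected affine étale neighbourhood $(V_z,z')$ with $E(z')=E(z)$. Put $V=\coprod V_z$, and let $\pi:\overline V\to\mathbb P^1_E$ be the induced finite map.

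The function $f=t/(t-1)$ has divisor $[0]-[1]$ and value $1$ at $\infty$. By weak approximation, choose an invertible rational function $g$ on $V$ such that

- $g/\pi^*f$ has value $1$ at each chosen point $z'$;
- $g$ has value $1$ at all other points of the finite set $(\overline V\setminus V)\cup\pi^{-1}(Z)$.

At any closed point of $\mathbb P^1_E$, the norm $\operatorname{Nm}g$ is the product of the norms from the completions above that point. Local norms preserve principal units, and the extension of completions at $z'$ is trivial. Hence $f/\operatorname{Nm}g$ has value $1$ at every point of $Z\cup\{\infty\}$. Since $\operatorname{div}\operatorname{Nm}g=\pi_*\operatorname{div}g$, two applications of $(*)$ give
$$s(0)-s(1)=\langle s,\operatorname{div}f\rangle
=\langle s|_U,\operatorname{div}(f/\operatorname{Nm}g)\rangle+\langle\pi^*s,\operatorname{div}g\rangle=0.\qquad∎$$

## 5. The category and its motives

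**Proof of (a).** Homotopy sheaves are well defined on $SH^{\rm nis}\mathbb K$ by Lemma 1. The subcategory is clearly closed under shifts, and cones of bounded-below objects are bounded below. It remains to check homotopy invariance for cones.

By the criterion $i_0^*=i_1^*$, homotopy invariance passes to subpresheaves and quotient presheaves. It also passes to extensions of sheaves, since it is equivalent to the vanishing of the left exact functor $F\mapsto\ker i_0^*$.

Let $M\to N\to C$ be a triangle of modules with $M,N\in DK_-^{\rm eff}(k)$. The sheaf $\pi_i^{\rm nis}C$ is an extension of a subsheaf of $\pi_{i-1}^{\rm nis}M$ by the sheafification of the presheaf
$$F=\operatorname{coker}(\pi_iM\to\pi_iN\to\pi_i^{\rm nis}N).$$
The proof of Proposition 3(i) did not use homotopy invariance, so it applies to $\pi_iN$ and shows that $F$ has transfers. As a quotient presheaf of $\pi_i^{\rm nis}N$, it is homotopy invariant. By Proposition 3(iii), so is its sheafification. Hence $\pi_i^{\rm nis}C$ is homotopy invariant. ∎

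**Proof of (b).** Put $N=Lh_X$. A monotone map $[n]\to[1]$ defines an affine map $\Delta^n\to\Delta^1\cong\mathbb A^1$. Pullback along the graphs of these maps is a simplicial homotopy between
$$i_0^*,\,i_1^*:N(Y\times\mathbb A^1\times\Delta^\bullet)\to N(Y\times\Delta^\bullet).$$
So the presheaves with transfers $\pi_i\operatorname{Sing}N$ are homotopy invariant. By Proposition 3(iii), so are their sheafifications.

By Proposition 3(ii), it remains to show that $(\operatorname{Sing}N)(E)=|N(\Delta_E^\bullet)|$ is connective for the function field $E$ of every smooth variety. This is a dimension count, as in [Mo]. By Lemma 1, $N$ is excisive and has connective stalks. Both properties pass to the small Nisnevich site of $\Delta^n_E$, which has dimension $n$. By (N), the spectrum $N(\Delta^n_E)[n]$ is connective.

The $n$-th layer of the skeleton filtration of $|N(\Delta^\bullet_E)|$ is a direct summand of $N(\Delta^n_E)[n]$. Every layer is therefore connective, and so is the realization. This completes the proof of the Theorem. ∎
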